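\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\uL}{\mathfrak{u}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\mL}{\mathfrak{m}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
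\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Smoothly bounded domains in flag manifolds]{The automorphism group of a smoothly bounded domain in a flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Wong--Rosay problem for flag manifolds of higher real rank. That is, we determine which of them contain a domain that is bounded in an affine chart, has regular boundary, and has non-compact automorphism group. With $C^1$ boundary such a domain exists exactly when the group is simple and the simple roots defining the flag manifold all pair positively with the highest root. With $C^2$ boundary it exists exactly for the projective spaces and for one flag manifold of each group with restricted root system $C_n$ or $BC_n$. The domain is then given by a single linear inequality in a fixed projective embedding. In particular, in real, complex, or quaternionic projective space it is a ball.
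\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, and let $X=G/P$ be a flag manifold on which $G$ acts faithfully. An \emph{affine chart} of $X$ is a translate of the open Bruhat cell. Following~\cite{Z2018}, a connected open set $\Omega\subset X$ is a \emph{proper domain} if $\overline{\Omega}$ lies in an affine chart. Its \emph{automorphism group} is the closed subgroup
\begin{align*}
\Aut(\Omega)=\{g\in G: g\Omega=\Omega\}.
\end{align*}
We ask when $\Aut(\Omega)$ can be non-compact while $\partial\Omega$ is a differentiable hypersurface.

The basic example is the unit ball in a projective space. Its analogue in other Grassmannians, the matrix ball, is homogeneous but has corners. Here is a less familiar family. Fix $1\le k<n$ and let $X\subset\Pb(\Cb^{n+2})$ be the hyperquadric
\begin{align*}
{\rm Im}(z_0\overline{z}_{n+1})=\abs{z_1}^2+\dots+\abs{z_k}^2-\abs{z_{k+1}}^2-\dots-\abs{z_n}^2,
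\end{align*}
which is a flag manifold of ${\rm PU}(k+1,n-k+1)$. For $C>0$ the set
\begin{align*}
\Omega=\left\{[z]\in X: {\rm Re}(z_0\overline{z}_{n+1})>C\left(\abs{z_1}^2+\dots+\abs{z_n}^2\right)\right\}
\end{align*}
is a domain with real analytic boundary. Its closure lies in the affine chart $\{z_0+z_{n+1}\ne0\}$, and it is invariant under ${\rm diag}(\lambda,1,\dots,1,\lambda^{-1})$ for all $\lambda>0$.

Like the ball, this domain is defined by one inequality that is linear in the products $z_i\overline{z}_j$. We show that this is a general fact, and we find every flag manifold in which such examples exist. To state the result, let $\Sigma$ be the restricted root system of $G$, let $\Delta$ be a set of simple roots, and let $\Theta\subset\Delta$ be the subset that defines $P$. Our convention is that $\Theta=\Delta$ gives the full flag manifold.

\begin{definition}\label{defn:line}
The flag manifold $X$ has \emph{line type} if $G$ is simple and either
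\begin{enumerate}
\item $\Sigma$ has type $A_n$ and $\Theta$ consists of one end node of the Dynkin diagram, or
\item $\Sigma$ has type $C_n$ or $BC_n$ and $\Theta=\{e_1-e_2\}$ in the standard coordinates.
\end{enumerate}
\end{definition}

A flag manifold of line type is the set of rays in a $G$-invariant cone in a distinguished real representation $V$, see Section~\ref{sec:rep}. For the projective spaces over $\Rb$, $\Cb$, and $\Hb$, the space $V$ consists of Hermitian matrices. For groups of Hermitian type, $V$ is the Lie algebra of $G$.

\begin{theorem}\label{thm:main}
Assume that $G$ has real rank at least two. If $\Omega\subset X$ is a proper domain with $C^2$ boundary and $\Aut(\Omega)$ is non-compact, then:
\begin{enumerate}
\item $X$ has line type.
\item $\Omega=\{\varphi<0\}$ for some linear form $\varphi$ on $V$.
\end{enumerate}
Conversely, every flag manifold of line type contains a proper domain with real analytic boundary and non-compact automorphism group.
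\end{theorem}

\begin{remark}\
\begin{enumerate}
\item In rank at least two, case (1) of Definition~\ref{defn:line} gives the projective spaces over $\Rb$, $\Cb$, and $\Hb$, and the Cayley plane. Case (2) gives one flag manifold for each group of Hermitian type, for ${\rm Sp}(p,q)$, and for ${\rm Sp}(2n,\Cb)$. For ${\rm SO}(2,n)$ it is the space of isotropic planes, not the Einstein universe.
\item We assume neither convexity nor a curvature condition on $\partial\Omega$, and nothing about $\Aut(\Omega)$ beyond non-compactness.
\item Outside the setting of Corollary~\ref{cor:ball} below, we do not list the forms $\varphi$ that occur.
\end{enumerate}
\end{remark}

The problem also has a complete answer for $C^1$ boundaries, and the answer is different. When $G$ is simple, let $\beta$ be the highest root and put $\Theta_\beta=\{\alpha\in\Delta:\ip{\alpha,\beta}>0\}$.

\begin{theorem}\label{thm:C1}
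Assume that $G$ has real rank at least two. The following are equivalent:
\begin{enumerate}
\item $X$ contains a proper domain with $C^1$ boundary and non-compact automorphism group.
\item $X$ contains a proper domain with $C^{1,1}$ boundary and non-compact automorphism group.
\item $G$ is simple and $\Theta\subset\Theta_\beta$.
\end{enumerate}
\end{theorem}

The set $\Theta_\beta$ is a single root except in type $A_n$, where it consists of the two end nodes. So proper $C^1$ domains have compact automorphism group in almost all flag manifolds. This includes the Grassmannians other than projective spaces, the Lagrangian Grassmannians and Einstein universes of higher rank, and all products. Comparing the two theorems shows that $C^2$ cannot be weakened to $C^{1,1}$ in Theorem~\ref{thm:main}. For instance, the full flag manifold of $\Rb^3$ contains $C^{1,1}$ examples but no $C^2$ examples.

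Theorem~\ref{thm:main} has two direct consequences.

\begin{corollary}\label{cor:ball} (See Section~\ref{sec:cor})
Let $\Kb$ be $\Rb$, $\Cb$, or $\Hb$, and let $n\ge2$. A proper domain in $\Pb(\Kb^{n+1})$ with $C^2$ boundary has non-compact automorphism group if and only if it is projectively equivalent to the unit ball.
\end{corollary}

\begin{corollary}\label{cor:components} (See Section~\ref{sec:cor})
If $G$ has real rank at least two and $\Omega\subset X$ is a proper domain with $C^2$ boundary, then $\Aut(\Omega)$ has finitely many connected components.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:components} fails for $C^1$ boundaries. A strictly convex divisible domain in real projective space that is not an ellipsoid has $C^1$ boundary and infinite discrete automorphism group~\cite{B2004}.
\end{remark}

\subsection{Prior Work and Motivation}
The model for these results is the theorem of Wong~\cite{W1977} and Rosay~\cite{R1979}: a bounded strongly pseudoconvex domain in $\Cb^d$ with non-compact biholomorphism group is biholomorphic to the ball. Its projective counterpart is due to Soci\'e-M\'ethou.

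\begin{theorem}[Soci\'e-M\'ethou~\cite{SM2002}]
Let $\Omega\subset\Pb(\Rb^{n+1})$ be a properly convex domain whose boundary is $C^2$ with positive definite second fundamental form. If $\Aut(\Omega)$ is non-compact, then $\Omega$ is an ellipsoid.
\end{theorem}

Zimmer dispensed with convexity and curvature, at the price of a hypothesis on the set where orbits accumulate.

\begin{theorem}[Zimmer~\cite{Z2016}]
Let $\Kb$ be $\Rb$, $\Cb$, or $\Hb$, and let $\Omega\subset\Pb(\Kb^{n+1})$ be a proper domain with $C^2$ boundary. If orbits of $\Aut(\Omega)$ accumulate at two boundary points with different tangent $\Kb$-hyperplanes, then $\Omega$ is projectively equivalent to the unit ball.
\end{theorem}

This leaves open the groups whose orbits accumulate on a single face, such as unipotent groups. Corollary~\ref{cor:ball} removes the hypothesis.

In other flag manifolds, the rigidity theorems we know of require $\Aut(\Omega)$ to act cocompactly, or to accumulate at every boundary point. Zimmer~\cite{Z2018} ruled out cocompact actions when $G$ is simple and $P$ is not maximal. Van Limbeek and Zimmer~\cite{vLZ2019} treated convex divisible domains in the Grassmannian of $p$-planes in $\Rb^{2p}$. Chalumeau and Galiay~\cite{CG2024} treated Einstein universes, and Galiay~\cite{G2024} treated Shilov boundaries of tube type; see also~\cite{G2026}. Those results need no boundary regularity. Ours need regularity, but use only one divergent sequence of automorphisms.

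Several ingredients of our proof come from earlier work. Rescaling a domain by its automorphisms goes back to Benz\'ecri~\cite{B1960} in projective geometry and is the method of~\cite{SM2002}. Lemma~\ref{lem:basin} is a version of the duality argument in~\cite{Z2018}. Photons are used to study proper domains in~\cite{vLZ2019,CG2024,G2024}. The limiting behavior of divergent sequences on flag manifolds is studied in general in~\cite{KLP2018,CLSS2026}.

\subsection{Structure of the paper}
Notation is set up in Section~\ref{sec:prelim}. Section~\ref{sec:sequences} analyzes divergent sequences of automorphisms of a $C^1$ domain and proves that (1) implies (3) in Theorem~\ref{thm:C1}. Section~\ref{sec:proof} proves parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:examples} constructs the examples needed for both theorems, and Section~\ref{sec:cor} contains the corollaries. The facts from Lie theory that we quote are collected in an appendix.

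\subsection{Outline of the Proof of Theorem~\ref{thm:main}}
A divergent sequence in $\Aut(\Omega)$ and its inverse converge on $\Omega$ to maps onto open subsets of two flag manifolds of a Levi subgroup. The two images lie in $\partial\Omega$. By following root curves that cross the boundary, we show that the closure of each image determines points of the other image. Hence the images are closed as well as open, and properness forces them to be points.

At such a point, $\partial\Omega$ must be tangent to a Schubert variety. This is possible only if the reflection in the highest root carries the base point of $X$ to the opposite point, which gives Theorem~\ref{thm:C1}.

When $\partial\Omega$ is $C^2$, we show that the sequence contracts at exactly the rates of the parabolic dilation attached to the highest root. Then $\Omega$ is the region on one side of a paraboloid in an affine chart. Regularity at infinity makes the leading part of this paraboloid quadratic in the opposite chart as well. The Borel--Weil theorem turns this into a numerical condition on a highest weight, and that condition holds only in line type.

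\section{Preliminaries}\label{sec:prelim}

From now on $G$ has real rank at least two. A domain has \emph{$C^k$ boundary} if it equals $\{\rho<0\}$ for a $C^k$ function $\rho:X\to\Rb$ that has $0$ as a regular value. Such a domain is the interior of its closure.

\subsection{Roots and charts}
Fix a Cartan involution $\theta$ of the Lie algebra $\gL$, with maximal compact subgroup $K$ and Cartan subspace $\aL$. Let $A=\exp\aL$, and let $M$ be the centralizer of $\aL$ in $K$, with Lie algebra $\mL$. A root $\gamma$ has root space $\gL_\gamma$, coroot $\gamma^\vee\in\aL$, and reflection $s_\gamma$. We represent Weyl group elements in $K$, write $w_0$ for the longest element, and put $\iota=-w_0$. The positive and negative root spaces generate unipotent groups $N$ and $N^-$, and $B=MAN$.

Let $\Sigma_\Theta^+$ be the set of positive roots outside the span of $\Delta\setminus\Theta$. The Lie algebra $\pL$ of $P$ is the sum of $\mL\oplus\aL$ and the root spaces $\gL_\gamma$ with $-\gamma\notin\Sigma^+_\Theta$. Faithfulness means that $\Theta$ meets every simple factor. Put
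\begin{align*}
o=eP,\qquad q=w_0o,\qquad \uL=\bigoplus_{\gamma\in\Sigma_\Theta^+}\gL_{-\gamma}.
\end{align*}
The map $u\mapsto\exp(u)o$ identifies $\uL$ with the affine chart $\Ab=N^-o$, and $A$ acts linearly in these coordinates. The opposite chart is $\Ab'=w_0\Ab=Nq$.

The fixed points of $A$ are the points $wo$, and $o$ is the only one in $\Ab$. The tangent space at $wo$ is identified with the sum of the $\gL_\gamma$ over $\gamma\in-w\Sigma^+_\Theta$. For such a root $\gamma$ and a non-zero $Y\in\gL_\gamma$, a computation in ${\rm SL}_2(\Rb)$ gives a constant $c\ne0$ with
\begin{align}\label{eq:sl2}
\exp(sY)\,wo=\exp(cs^{-1}\theta Y)\,s_\gamma wo\qquad\text{for all }s\ne0.
\end{align}
In particular $\exp(sY)wo\to s_\gamma wo$ both as $s\to+\infty$ and as $s\to-\infty$.

\subsection{Photons}
For $\alpha\in\Delta$ let $B_\alpha$ be the group $B\cup Bs_\alpha B$. When $\alpha\in\Theta$, the orbit $B_\alpha o$ is the closure of $\exp(\gL_{-\alpha}\oplus\gL_{-2\alpha})o$. We call the translates of these orbits \emph{photons}.

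\begin{lemma}\label{lem:photon}
The closure of a proper domain contains no photon.
\end{lemma}

\begin{proof}
It suffices to show that $gB_\alpha o\not\subset\Ab$ for $g\in G$ and $\alpha\in\Theta$. Write $g=nwb$ with $n\in N^-$ and $b\in B$. Then $n^{-1}gB_\alpha o=wB_\alpha o$ contains the two distinct $A$-fixed points $wo$ and $ws_\alpha o$. One of them lies outside $\Ab=n^{-1}\Ab$.
\end{proof}

\subsection{The highest root}\label{sec:highest}
In this subsection $G$ is simple and $\Theta\subset\Theta_\beta$. Put $H=\beta^\vee$ and $\delta_s=\exp(sH)$. Then $\beta(H)=2$, every other positive root takes the value $0$ or $1$ on $H$, and every root in $\Sigma^+_\Theta\setminus\{\beta\}$ takes the value $1$. So
\begin{align*}
\uL=\uL_1\oplus\uL_2,\qquad \uL_2=\gL_{-\beta},
\end{align*}
where $\uL_1$ is the sum of the remaining root spaces. The space $\uL_2$ is central in the Lie algebra of $N^-$. We write points of $\Ab$ as $(x,t)\in\uL_1\oplus\uL_2$.

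The roots $-s_\beta\gamma=\gamma(H)\beta-\gamma$ with $\gamma\in\Sigma^+_\Theta$ are positive. Hence $N^-$ fixes $s_\beta o$, which gives $s_\beta o=q$ and
\begin{align}\label{eq:iota}
\iota\Sigma^+_\Theta=\{\beta\}\cup\left\{\beta-\gamma:\gamma\in\Sigma^+_\Theta\setminus\{\beta\}\right\}.
\end{align}
We write points of $\Ab'$ as $(x',t')=\exp(x'+t')q$, where $t'\in\gL_\beta$ and $x'$ lies in the sum of the other root spaces of $\iota\Sigma_\Theta^+$. In these coordinates
\begin{align*}
\delta_s(x,t)=(e^{-s}x,e^{-2s}t),\qquad \delta_s(x',t')=(e^{s}x',e^{2s}t').
\end{align*}

Finally, put
\begin{align*}
\Gamma=\{\gamma\in\Sigma^+_\Theta:\beta-\gamma\in\Delta\}.
\end{align*}
By Theorem~\ref{thm:facts}(3), each root in $\Sigma^+_\Theta\setminus\{\beta\}$ can be raised to a root in $\Gamma$ by adding simple roots. Since the rank is at least two, $\Gamma$ is non-empty.

\subsection{The representation $V$}\label{sec:rep}
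Suppose that $X$ has line type. Then $\Theta\subset\Theta_\beta$. Define $\chi\in\aL^*$ by $\chi(\alpha^\vee)=2$ for $\alpha\in\Theta$ and $\chi(\alpha^\vee)=0$ for $\alpha\in\Delta\setminus\Theta$. So $\chi$ is twice an end fundamental weight in type $A_n$, and $\chi=\beta=2e_1$ otherwise. In both cases $\chi(H)=2$, and $\chi(\gamma^\vee)$ is even for every root $\gamma$.

Let $V$ be the representation with highest restricted weight $\chi$ given by Theorem~\ref{thm:CH}. Fix a $K$-invariant inner product on $V$ for which $\aL$ acts by symmetric operators. Let $v_+$ be a unit highest weight vector, and put $v_-=w_0v_+$. The set $Gv_+=\Rb_{>0}Kv_+$ spans $V$, so there is a $K$-invariant linear form $\kappa$ with $\kappa(v_+)=1$, and
\begin{align}\label{eq:kappa}
\kappa(v)=\norm{v}\qquad\text{for all }v\in Gv_+.
\end{align}
We identify $X$ with the set of rays in the cone $Gv_+$. Then $\{\varphi<0\}$ is a well defined open subset of $X$ for each linear form $\varphi$.

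Let $V=V_2\oplus V_1\oplus V_0\oplus V_{-1}\oplus V_{-2}$ be the eigenspace decomposition of $H$. Then $V_{\pm2}=\Rb v_\pm$. The chart $\Ab$ consists of the rays with non-zero component in $V_2$, and $\Ab'$ consists of those with non-zero component in $V_{-2}$. Since $\chi(\gamma^\vee)>0$ for $\gamma\in\Sigma_\Theta^+$, the map $x\mapsto xv_+$ is an isomorphism from $\uL_1$ to $V_1$.

\section{Sequences in the automorphism group}\label{sec:sequences}

Throughout this section $\Omega$ is a proper domain with $C^1$ boundary, and $(g_j)$ is a sequence in $\Aut(\Omega)$ that leaves every compact subset of $G$. We pass to subsequences freely.

\subsection{A normal form}
By the Cartan decomposition there is a subset $I\subsetneq\Delta$ such that
\begin{align*}
g_j=b_ja_jc_j,\qquad b_j\to b,\qquad c_j\to c,\qquad a_j=\exp(H_j),
\end{align*}
where $H_j\in\aL$ satisfies $\alpha(H_j)=0$ for $\alpha\in I$ and $\alpha(H_j)\to+\infty$ for $\alpha\in\Delta\setminus I$. Define
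\begin{align*}
\Omega_j^+=b_j^{-1}\Omega,\qquad \Omega_j^-=c_j\Omega,\qquad \Omega^+=b^{-1}\Omega,\qquad \Omega^-=c\Omega.
\end{align*}
Then $a_j\Omega_j^-=\Omega_j^+$. The inverse sequence has a decomposition of the same kind, namely
\begin{align*}
g_j^{-1}=(c_j^{-1}w_0)\exp(\iota H_j)(w_0^{-1}b_j^{-1}).
\end{align*}
So each statement below has a mirror image in which $+$ and $-$, as well as $o$ and $q$, are exchanged. This is what we mean by \emph{symmetry}.

Let $H_*\in\aL$ take the value $0$ on $I$ and the value $1$ on $\Delta\setminus I$. Let $L$ be its centralizer in $G$, so that $a_j$ is central in $L$. Let $R^+$ and $R^-$ be the unipotent groups generated by the root spaces with $\gamma(H_*)>0$ and $\gamma(H_*)<0$. The orbits
\begin{align*}
X^+=Lo,\qquad X^-=Lq
\end{align*}
are connected flag manifolds of $L$, and $X^\pm$ is fixed pointwise by $R^\pm$, by $a_j$, and by $\exp(\Rb H_*)$.

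The set $\Oc^+=R^-X^+$ is the $LR^-$-orbit of $o$. It contains $\Ab$, so it is open. Since $R^-$ acts non-trivially on $\Oc^+$ and trivially on the $LR^-$-orbit $X^-$, these two orbits are disjoint. The formula
\begin{align*}
\pi^+(z)=\lim_{j\to\infty}a_jz=\lim_{r\to+\infty}\exp(rH_*)z
\end{align*}
defines an open $L$-equivariant map $\pi^+:\Oc^+\to X^+$. We define $\Oc^-=R^+X^-$ and $\pi^-:\Oc^-\to X^-$ by symmetry.

\begin{lemma}\label{lem:basin}
We have $\Omega^\mp\subset\Oc^\pm$. The set $\Lambda^\pm:=\pi^\pm(\Omega^\mp)$ is open in $X^\pm$, and its closure lies in $\partial\Omega^\pm$.
\end{lemma}

\begin{proof}
The set of $g\in G$ with $\overline{\Omega^+}\subset g\Ab$ is open and non-empty. So it contains a product $rlr'$ with $r\in R^+$, $l\in L$, and $r'\in R^-$. Since $r'\Ab=\Ab$, we have $\Omega_j^+\subset rl\Ab$ for large $j$, and therefore
\begin{align*}
\Omega_j^-\subset(a_j^{-1}ra_j)\,l\Ab.
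\end{align*}
As $a_j^{-1}ra_j\to e$, there are $h_j\to e$ with $h_j\Omega^-\subset l\Ab$. Each point of $\Omega^-$ lies in $h_j\Omega^-$ for large $j$. Hence $\Omega^-\subset l\Ab\subset\Oc^+$, and by symmetry $\Omega^+\subset\Oc^-$.

If $z\in\Omega^-$, then $a_jz\in\Omega_j^+$ for large $j$, so $\pi^+(z)\in\overline{\Omega^+}$. Since $X^+$ is closed and disjoint from $\Oc^-\supset\Omega^+$, the closure of $\Lambda^+$ lies in $\partial\Omega^+$. The statement for $\Lambda^-$ follows by symmetry.
\end{proof}

\subsection{The limit maps are constant}
Put $N_I=N\cap L$. Every conjugate of $N_I$ in $L$ has exactly one fixed point in each of $X^+$ and $X^-$.

\begin{lemma}\label{lem:exchange}
Let $p^+\in X^+$ and $p^-\in X^-$ be the fixed points of a conjugate of $N_I$ in $L$. If $p^-\in\overline{\Lambda^-}$, then $p^+\in\Lambda^+$. If $p^+\in\overline{\Lambda^+}$, then $p^-\in\Lambda^-$.
\end{lemma}

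\begin{proof}
By symmetry we need only prove the first statement. Since $L$ commutes with $a_j$, we may translate all the domains by an element of $L$ and assume that the subgroup is $N_I$ itself. Then $p^+=o$, and $p^-$ is fixed by $MA$.

By Lemma~\ref{lem:basin} we have $p^-\in\partial\Omega^-$. Choose a root vector $Y\in\gL_\gamma$ whose value at $p^-$ is transverse to $\partial\Omega^-$. The curve $\exp(sY)p^-$ then meets $\Omega^-\subset\Oc^+$. If $\gamma(H_*)\le0$, this curve would stay in $X^-$. So $\gamma(H_*)>0$.

Put $v=s_\gamma p^-$. For $s\ne0$, equation~\eqref{eq:sl2} gives
\begin{align*}
\exp(rH_*)\exp(sY)p^-=\exp\left(e^{r\gamma(H_*)}sY\right)p^-\longrightarrow v\qquad\text{as }r\to+\infty.
\end{align*}
So $\pi^+$ takes the value $v$ at every point of the curve that lies in $\Oc^+$.

For $n\in N_I$, the curve $n\exp(sY)p^-$ also passes through $p^-$. Transversality to $\partial\Omega^-$ is the non-vanishing of a polynomial in $n$, and it holds for $n=e$. So it holds on a dense subset of $N_I$. For such $n$ the curve meets $\Omega^-$, and hence $nv\in\Lambda^+$. In particular $v\in\Lambda^+$. Since $R^+$ fixes $v$, we also have
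\begin{align*}
\overline{Nv}=\overline{N_Iv}\subset\overline{\Lambda^+}\subset\overline{\Omega^+}.
\end{align*}

Suppose that $v\ne o$. Write $v=wo$ with $w$ of minimal length. A reduced word for $w$ ends in some $s_\alpha$, and $\alpha\in\Theta$ by minimality. By Theorem~\ref{thm:facts}(1), $\overline{Nv}$ contains the photon $B_\alpha o$. This contradicts Lemma~\ref{lem:photon}. So $p^+=o=v\in\Lambda^+$.
\end{proof}

\begin{proposition}\label{prop:constant}
We have $\gamma(H_j)\to+\infty$ for every $\gamma\in\Sigma^+_\Theta$. Moreover,
\begin{align*}
\Omega^-\subset\Ab,\qquad q\in\partial\Omega^-,\qquad \Omega^+\subset\Ab',\qquad o\in\partial\Omega^+.
\end{align*}
\end{proposition}

\begin{proof}
Every point of $X^+$ is fixed by some conjugate of $N_I$ in $L$. Applying both parts of Lemma~\ref{lem:exchange} shows that $\overline{\Lambda^+}\subset\Lambda^+$. As $X^+$ is connected, $\Lambda^+=X^+$, and so $X^+\subset\overline{\Omega^+}$.

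A root $\alpha\in I\cap\Theta$ would give a photon $B_\alpha o\subset X^+$. So $I\cap\Theta=\emptyset$, which is the first assertion. It follows that $X^+=\{o\}$ and $\Oc^+=\Ab$. By symmetry $X^-=\{q\}$ and $\Oc^-=\Ab'$. Now apply Lemma~\ref{lem:basin}.
\end{proof}

\subsection{The tangent hyperplane at a limit point}
Let $\ell$ be a non-zero conormal to $\partial\Omega^+$ at $o$, and let $\ell'$ be a non-zero conormal to $\partial\Omega^-$ at $q$. The next result includes the implication from (1) to (3) in Theorem~\ref{thm:C1}.

\begin{proposition}\label{prop:tangent}
The group $G$ is simple and $\Theta\subset\Theta_\beta$. The form $\ell$ depends only on $t$. The form $\ell'$ depends only on $t'$ and is invariant under $N^-$.
\end{proposition}

\begin{proof}
Let $T\subset T_qX$ be the span of the velocities at $q$ of smooth curves in $X\setminus\Ab$. It is invariant under $AN^-$. Since $\Omega^-\subset\Ab$, the form $\ell'$ vanishes on $T$.

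Suppose that $\gamma\in\iota\Sigma_\Theta^+$ and $Y\in\gL_\gamma$, and that $\exp(sY)q\in\Ab$ for some $s$. Apply $\exp(rH_0)$, with $H_0$ in the open Weyl chamber, and let $r\to+\infty$. The point converges to $o$ because it lies in $\Ab$, and to $s_\gamma q$ by~\eqref{eq:sl2}. So $\gL_\gamma\subset T$ unless $s_\gamma q=o$.

Use the Killing form to regard the annihilator of $T$ in $T^*_qX$ as a subspace $E\subset\gL$. It contains $\ell'$, it is invariant under $\Ad(AN^-)$, and it lies in the sum of the spaces $\gL_{-\gamma}$ with $\gamma>0$ and $s_\gamma q=o$.

Let $\omega$ be a dominant weight with $\ip{\omega,\alpha}>0$ exactly for the simple roots $\alpha\in\Theta$. Then $\omega$ and $o$ have the same stabilizer in the Weyl group. So $s_\gamma q=o$ implies that $w_0\omega=s_\gamma\omega$, that is,
\begin{align}\label{eq:omega}
\omega+\iota\omega=\omega(\gamma^\vee)\,\gamma.
\end{align}
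The left side has a non-zero component in every simple factor. Since $E\ne0$, it follows that $G$ is simple. Equation~\eqref{eq:omega} also shows that all the roots $\gamma$ that occur are proportional.

By Engel's theorem $E$ contains a non-zero vector fixed by $N^-$, and this vector lies in $\gL_{-\beta}$ by Theorem~\ref{thm:facts}(3). So~\eqref{eq:omega} holds with $\gamma=\beta$. The left side pairs positively with each $\alpha\in\Theta$, so $\Theta\subset\Theta_\beta$.

We now know that $E\subset\gL_{-\beta}\oplus\gL_{-\beta/2}$. Suppose that $y\in E\cap\gL_{-\beta/2}$. The rank is at least two, so $\beta/2$ is not simple, and therefore
\begin{align*}
[\gL_{-\alpha},y]\subset E\cap\gL_{-\beta/2-\alpha}=0\qquad\text{for all }\alpha\in\Delta.
\end{align*}
By Theorem~\ref{thm:facts}(3) again, $y=0$. Since $E$ is $A$-invariant, $E\subset\gL_{-\beta}$. This proves the claims about $\ell'$, and the claim about $\ell$ follows by symmetry.
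\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:sequences}, and now assume that $\partial\Omega$ is $C^2$. By Proposition~\ref{prop:tangent}, everything in Section~\ref{sec:highest} applies. This section proves parts (1) and (2) of the theorem. The converse is Proposition~\ref{prop:analytic}.

\subsection{Rescaling}
Let $\rho$ be a $C^2$ defining function for $\Omega$, and regard $\rho_j=\rho\circ b_j$ as a function on $\uL\cong\Ab$. These functions converge in $C^2_{\rm loc}$ to $\rho\circ b$, and we take $\ell$ to be the derivative of $\rho\circ b$ at $0$. Put
\begin{align*}
\epsilon_j=e^{-\beta(H_j)},\qquad f_j(u)=\epsilon_j^{-1}\rho_j(a_ju).
\end{align*}
Then $\Omega_j^-\cap\Ab=\{f_j<0\}$. So for each fixed $u$ and all large $j$,
\begin{align}\label{eq:sign}
f_j(u)<0\ \text{ if }u\in\Omega^-,\qquad f_j(u)>0\ \text{ if }u\notin\overline{\Omega^-}.
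\end{align}
By Proposition~\ref{prop:constant} we have $a_ju\to0$. Also $a_jY=\epsilon_jY$ for $Y\in\uL_2$, so the mean value theorem gives
\begin{align}\label{eq:slope}
f_j(u+Y)-f_j(u)\longrightarrow\ell(Y)\qquad\text{for }u\in\uL,\ Y\in\uL_2.
\end{align}

\begin{lemma}\label{lem:bounded}
For each $u\in\uL$, the sequence $f_j(u)$ is bounded.
\end{lemma}

\begin{proof}
Choose $Y\in\uL_2$ with $\ell'(\theta Y)\ne0$. Since $Y$ is central in $\uL$, equation~\eqref{eq:sl2} gives
\begin{align*}
\exp(u+sY)o=\exp(u)\exp(cs^{-1}\theta Y)q.
\end{align*}
The element $\exp(u)$ fixes $q$ and preserves $\ell'$. So the line $u+\Rb Y$ crosses $\partial\Omega^-$ transversally at its point at infinity. It therefore contains a point of $\Omega^-$ and a point outside $\overline{\Omega^-}$. The lemma follows from~\eqref{eq:sign} and~\eqref{eq:slope}.
\end{proof}

\subsection{The domain contains no flat half-space}
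Let $\gamma\in\Gamma$ and put $\alpha=\beta-\gamma\in\Delta$. We claim that
\begin{align}\label{eq:line}
\exp(Z)\exp(Y)o=\exp\left(Y+[Z,Y]\right)o\qquad\text{for }Z\in\gL_\alpha,\ Y\in\uL_2.
\end{align}

To see this, note that $\exp(Z)$ fixes $o$, so the left side is $\exp(\Ad(e^Z)Y)o$. The root $\beta$ involves a simple root other than $\alpha$. So $\beta-k\alpha$ is positive whenever it is a root, and $2\beta-k\alpha$ is never a root. Since $(\beta-k\alpha)(H)=2-k$, it follows that
\begin{align*}
\Ad(e^Z)Y=Y+[Z,Y]+\tfrac12[Z,[Z,Y]]
\end{align*}
and that the three terms commute. The last term commutes with $H$, so it lies in $\pL$. This proves~\eqref{eq:line}.

\begin{lemma}\label{lem:halfspace}
Let $\gamma\in\Gamma$, and let $f$ be an affine function on $\gL_{-\gamma}\oplus\uL_2$ that is non-constant on $\uL_2$. Then $\overline{\Omega^-}$ does not contain the half-space $\{f<0\}$.
\end{lemma}

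\begin{proof}
Suppose that it does. Put $\alpha=\beta-\gamma$, and fix $Y\in\uL_2$ with $df(Y)\ne0$. The set of $Z\in\gL_\alpha$ with $df(Y+[Z,Y])\ne0$ is dense. For such $Z$, one end of the line $\Rb(Y+[Z,Y])$ lies in $\{f<0\}$. By~\eqref{eq:line} and~\eqref{eq:sl2}, both ends converge to $\exp(Z)q$. Hence
\begin{align*}
\exp(\gL_\alpha)q\subset\overline{\Omega^-}.
\end{align*}

By~\eqref{eq:iota} we have $\alpha\in\iota\Theta$. Also $2\alpha$ is not a root, since it takes the value $2$ on $H$ and differs from $\beta$. So $\exp(\gL_\alpha)q$ is dense in the photon $w_0B_{\iota\alpha}o$. This contradicts Lemma~\ref{lem:photon}.
\end{proof}

\subsection{The domain is bounded by a paraboloid}

\begin{lemma}\label{lem:rates}
For each $\gamma\in\Sigma_\Theta^+\setminus\{\beta\}$, the sequence $\gamma(H_j)-\frac12\beta(H_j)$ is bounded.
\end{lemma}

\begin{proof}
Suppose that the sequence tends to $+\infty$ along a subsequence. Adding simple roots to $\gamma$ does not decrease $\gamma(H_j)$, so we may assume that $\gamma\in\Gamma$. Then $\norm{a_ju}^2=o(\epsilon_j)$ for each $u\in\gL_{-\gamma}\oplus\uL_2$. By Taylor's formula, on this subspace $f_j$ differs from an affine function by a term that tends pointwise to $0$.

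By Lemma~\ref{lem:bounded}, a subsequence of $f_j$ converges there to an affine function $f$. It is non-constant on $\uL_2$ by~\eqref{eq:slope}, and $\{f<0\}\subset\overline{\Omega^-}$ by~\eqref{eq:sign}. This contradicts Lemma~\ref{lem:halfspace}. So the sequence is bounded above.

The same argument for $g_j^{-1}$ shows that $\gamma'(H_j)-\frac12\beta(H_j)$ is bounded above for every $\gamma'\in\iota\Sigma^+_\Theta\setminus\{\beta\}$. By~\eqref{eq:iota} we may take $\gamma'=\beta-\gamma$, and this gives the lower bound.
\end{proof}

\begin{proposition}\label{prop:paraboloid}
There are a quadratic form $Q$ and an affine function $m$ on $\uL_1$ such that
\begin{align*}
\Omega^-=\{(x,t)\in\Ab:\ell(t)+Q(x)+m(x)<0\}.
\end{align*}
For each $\gamma\in\Gamma$, the restriction of $Q$ to $\gL_{-\gamma}$ is non-zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rates} we may assume that $a_j(x,t)=(\sqrt{\epsilon_j}\,d_jx,\epsilon_jt)$, where the linear maps $d_j$ converge. The functions $\rho_j$ converge in $C^2$, so Taylor's formula gives
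\begin{align*}
f_j(x,t)=\ell(t)+Q(x)+m_j(x)+o(1)
\end{align*}
pointwise, with $Q$ a quadratic form and each $m_j$ affine. By Lemma~\ref{lem:bounded}, we may assume that $m_j$ converges to an affine function $m$.

Put $f=\ell(t)+Q(x)+m(x)$. By~\eqref{eq:sign} and Proposition~\ref{prop:constant}, we have $\Omega^-\subset\{f\le0\}$ and $\{f<0\}\subset\overline{\Omega^-}$. The function $f$ has no critical points, and $\Omega^-$ is the interior of its closure. So $\Omega^-=\{f<0\}$. The last assertion follows from Lemma~\ref{lem:halfspace}.
\end{proof}

\subsection{The paraboloid is quadratic in both charts}
Put $f_0(x,t)=\ell(t)+Q(x)$. The domain $\Omega^-$ has a $C^2$ defining function $\rho'$ on $\Ab'$. Its derivative at $q$ depends only on $t'$, and we take it as $\ell'$. So there is a quadratic form $Q'$ such that
\begin{align*}
f_0'(x',t'):=\lim_{s\to+\infty}e^{2s}\rho'(e^{-s}x',e^{-2s}t')=\ell'(t')+Q'(x').
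\end{align*}

Let $z\in\Ab$. If $f_0(z)<0$, then $\delta_{-s}z\in\Omega^-$ for all large $s$, and if $f_0(z)>0$, then $\delta_{-s}z\notin\Omega^-$ for all large $s$. The same holds for $f_0'$ and $z\in\Ab'$. Therefore
\begin{align}\label{eq:same}
f_0f_0'\ge0\qquad\text{on }\Ab\cap\Ab'.
\end{align}

Let $G_\Cb$ be the simply connected complex group with Lie algebra $\gL\otimes\Cb$, and let $X_\Cb=G_\Cb/P_\Cb$ be the complexification of $X$. The charts $\Ab$ and $\Ab'$ complexify to Zariski open subsets of $X_\Cb$. Let $D$ and $D'$ be the closures in $X_\Cb$ of the complex zero sets of $f_0$ and $f_0'$. These zero sets are graphs, so $D$ and $D'$ are irreducible.

\begin{lemma}\label{lem:divisor}
$D=D'$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\Gamma$ and $y\in\gL_{-\gamma}$ with $Q(y)\ne0$, and then choose $t\in\uL_2$ with $\ell(t)=-Q(y)$. Note that $t\ne0$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad t:\gL_{\beta-\gamma}\to\gL_{-\gamma}$ is bijective. So $y=[Z,t]$ for some $Z\in\gL_{\beta-\gamma}$. By~\eqref{eq:line} and~\eqref{eq:sl2},
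\begin{align*}
\exp(y+t)o=\exp(Z)\exp(t)o\in Nq=\Ab'.
\end{align*}

Thus the real hypersurface $\{f_0=0\}$ meets $\Ab'$. Since $f_0$ changes sign across this hypersurface, \eqref{eq:same} shows that $f_0'$ vanishes on its intersection with $\Ab'$. That intersection is a totally real submanifold of maximal dimension in both $D$ and $D'$, so it is Zariski dense in both.
\end{proof}

By Theorem~\ref{thm:BW}, there are an irreducible representation $U$ of $G_\Cb$, a vector $v\in U$ spanning a $P_\Cb$-invariant line, and a linear form $\varphi_0$ on $U$ whose divisor on $X_\Cb$ is $D$. The polynomial $\varphi_0(\exp(u)v)$ has the same divisor as $f_0$, so it is a constant multiple of $f_0$. The same reasoning applies in the opposite chart. After scaling $\varphi_0$, there is a constant $C\ne0$ with
\begin{align}\label{eq:coefficient}
\varphi_0(\exp(u)v)=f_0(u),\qquad \varphi_0(\exp(u')w_0v)=Cf_0'(u').
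\end{align}
Let $\lambda\in\aL^*$ be the weight of $v$. Then $\lambda(\alpha^\vee)\ge0$ for $\alpha\in\Delta$, with equality when $\alpha\notin\Theta$.

\begin{lemma}\label{lem:weight}
We have $\lambda(H)=2$, and $\lambda(\gamma^\vee)\ge2$ for each $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Put $k=\lambda(H)$. The vectors $\exp(u)v$ span $U$, and $f_0\circ\delta_s=e^{-2s}f_0$. So the first formula in~\eqref{eq:coefficient} gives $\varphi_0\circ\delta_s=e^{(k-2)s}\varphi_0$. Since $w_0H=-H$ and $f_0'\circ\delta_s=e^{2s}f_0'$, the second formula gives $\varphi_0\circ\delta_s=e^{(2-k)s}\varphi_0$. Hence $k=2$.

Given $\gamma\in\Gamma$, choose $y\in\gL_{-\gamma}$ with $Q(y)\ne0$. Then $\varphi_0(\exp(sy)v)=s^2Q(y)$, so $y^2v\ne0$. For the copy of $\mathfrak{sl}_2$ generated by $y$ and $\theta y$, the vector $v$ is a highest weight vector of weight $\lambda(\gamma^\vee)$. So $\lambda(\gamma^\vee)\ge2$.
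\end{proof}

\subsection{The flag manifold has line type}
First suppose that $\Sigma$ does not have type $A_n$. By Theorem~\ref{thm:facts}(4), $\Theta=\Theta_\beta$ is a single root $\alpha$, and $\Gamma$ consists of the single root $\gamma=\beta-\alpha$. Both $\lambda$ and $\beta$ are orthogonal to the other simple roots, and they agree on $H$. So $\lambda=\beta$, and Lemma~\ref{lem:weight} gives
\begin{align*}
\beta(\gamma^\vee)\ge2>1=\gamma(\beta^\vee).
\end{align*}
Thus $\gamma$ is shorter than $\beta$, and so is $\alpha=-s_\beta\gamma$. By Theorem~\ref{thm:facts}(4), $\Sigma$ has type $C_n$ or $BC_n$ and $\alpha=e_1-e_2$.

Next suppose that $\Sigma$ has type $A_n$, with simple roots $\alpha_1,\dots,\alpha_n$ in the usual order. Then $\Theta\subset\{\alpha_1,\alpha_n\}$, and
\begin{align*}
\lambda(\alpha_1^\vee)+\lambda(\alpha_n^\vee)=\lambda(H)=2.
\end{align*}
If $\alpha_1\in\Theta$, then $\gamma=\beta-\alpha_n$ lies in $\Gamma$, so $\lambda(\alpha_1^\vee)=\lambda(\gamma^\vee)\ge2$. In the same way, $\alpha_n\in\Theta$ implies that $\lambda(\alpha_n^\vee)\ge2$. So $\Theta$ contains exactly one of the two roots.

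In both cases $X$ has line type, and $\lambda$ is the weight $\chi$ of Section~\ref{sec:rep}. This proves part (1).

\subsection{The domain is a hyperplane section}
The divisor $D$ is invariant under complex conjugation. So the character by which $\pL$ acts on $v$ is real, and hence it vanishes on the compact algebra $\mL$. Therefore $U$ has the same highest weight as $V\otimes\Cb$, and we may take $U=V\otimes\Cb$ and $v=v_+$. By~\eqref{eq:coefficient}, the form $\varphi_0$ is real on $V$.

The component of $\exp(x+t)v_+$ in $V_2\oplus V_1$ is $v_++xv_+$, and $x\mapsto xv_+$ is injective. So there is a linear form $\varphi_1$ on $V$ with $\varphi_1(\exp(x+t)v_+)=m(x)$. Put $\varphi=\varphi_0+\varphi_1$. Proposition~\ref{prop:paraboloid} says that
\begin{align*}
\Omega^-=\{\varphi<0\}\cap\Ab.
\end{align*}
Since $\Ab$ is dense, the open set $\{\varphi<0\}$ lies in the interior of $\overline{\Omega^-}$, which is $\Omega^-$. So $\Omega^-=\{\varphi<0\}$. As $\Omega=c^{-1}\Omega^-$, this proves part (2).

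\section{Constructing examples}\label{sec:examples}

In this section $G$ is simple and $\Theta\subset\Theta_\beta$. Put $d=\dim\gL_\beta$, and let $G_1$ be the connected subgroup generated by $\exp\gL_{\pm\beta}$. By Theorem~\ref{thm:facts}(5), $G_1$ acts by M\"obius transformations on the $d$-sphere
\begin{align*}
S=G_1o=\{x=0\}\cup\{q\}=\{x'=0\}\cup\{o\}.
\end{align*}

The chart $\Ab$ omits exactly one point of $S$, and $G_1$ is transitive on $S$. So every closed hemisphere of $S$ lies in an affine chart. It also lies in $\Ab\cup\Ab'$. Both families of examples will be thin neighborhoods of an open hemisphere.

\subsection{Real analytic examples}

\begin{proposition}\label{prop:analytic}
If $X$ has line type, then it contains a proper domain that has real analytic boundary and is invariant under $\delta_s$ for all $s\in\Rb$.
\end{proposition}

\begin{proof}
For $v\in V$ let $v^{(k)}$ be its component in $V_k$, and put $\kappa_0(v)=\kappa(v^{(0)})$. If $v\in Gv_+$, then~\eqref{eq:kappa} applied to $\delta_sv$ gives
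\begin{align*}
\sum_ke^{2ks}\norm{v^{(k)}}^2=\Big(\sum_ke^{ks}\kappa\big(v^{(k)}\big)\Big)^2\qquad\text{for all }s\in\Rb.
\end{align*}
Take $v=\exp(x+t)v_+$ and compare the coefficients of $e^{3s}$ and $e^{2s}$. This shows that $\kappa$ vanishes on $V_1$ and that
\begin{align*}
\kappa_0(\exp(x+t)v_+)=\tfrac12\norm{xv_+}^2.
\end{align*}
Applying $w_0$, we see that $\kappa$ vanishes on $V_{-1}$ and that $\kappa_0(\exp(x'+t')v_-)=\frac12\norm{x'v_-}^2$. Outside $\Ab\cup\Ab'$ we then have $\kappa_0=\kappa>0$. So $\kappa_0\ge0$ on $X$, with zero set $S$.

Fix a non-zero $Y\in\uL_2$, and put $\psi(v)=\ip{v,Yv_+}$. Since $Yv_+\in V_0$,
\begin{align*}
\psi(\exp(x+t)v_+)=\ip{tv_+,Yv_+}+\tfrac12\ip{x^2v_+,Yv_+}.
\end{align*}
The first term is a non-zero linear form in $t$. There is a similar formula in $\Ab'$. Its linear term is also non-zero, because $Y^2v_+$ spans $V_{-2}$ and $(\theta Y)Y^2v_+$ is a non-zero multiple of $Yv_+$.

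For $C>0$ define
\begin{align*}
\Omega_C=\{\psi+C\kappa_0<0\}.
\end{align*}
This set is invariant under $\delta_s$. In each of $\Ab$ and $\Ab'$ it is the region on one side of the graph of a quadratic form. In particular it is connected, since $\Ab$ is dense.

As $C\to\infty$, the compact sets $\{\psi+C\kappa_0\le0\}$ decrease to the closed hemisphere $S\cap\{\psi\le0\}$. So for large $C$ they lie in an affine chart, and also in $\Ab\cup\Ab'$. Then $\Omega_C$ is proper and has real analytic boundary.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Examples of class $C^{1,1}$}
Since (2) trivially implies (1) in Theorem~\ref{thm:C1}, the next result completes its proof.

\begin{proposition}
If $G$ is simple and $\Theta\subset\Theta_\beta$, then $X$ contains a proper domain that has $C^{1,1}$ boundary and is invariant under $\delta_s$ for all $s\in\Rb$.
\end{proposition}

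\begin{proof}
Fix a non-zero linear form $\ell$ on $\uL_2$, and let $S^-=\{x=0,\ \ell(t)<0\}$. This open hemisphere is a model of real hyperbolic $d$-space, with $o$ and $q$ on its boundary. Let $G_2$ be the identity component of its stabilizer in $G_1$. Choose a point $z$ on the geodesic from $o$ to $q$, and let $K_2$ be its stabilizer in $G_2$, which is compact. The group $B_2=\exp(\Rb H)\exp(\ker\ell)$ is transitive on $S^-$, and
\begin{align*}
G_2=B_2K_2=K_2\exp(\Rb H)K_2.
\end{align*}

Fix a $K_2$-invariant Riemannian metric on $X$. Let $\mathcal{D}_r$ be the image under the Riemannian exponential map of the open ball of radius $r$ in the normal space to $S$ at $z$. This disc is $K_2$-invariant. Define
\begin{align*}
\Omega_r=G_2\mathcal{D}_r=B_2\mathcal{D}_r=K_2\exp(\Rb H)\mathcal{D}_r.
\end{align*}

On the half-space $\{\ell(t)<0\}\subset\Ab$, the orbits of $B_2$ are the fibers of the map
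\begin{align*}
\Phi(x,t)=\frac{x}{\sqrt{-\ell(t)}}.
\end{align*}
The derivative of $\Phi$ at $z$ maps the normal space isomorphically onto $\uL_1$. So for small $r$, the set $\Phi(\mathcal{D}_r)$ is a smoothly bounded convex neighborhood of $0$. Let $h$ be the square of its Minkowski functional. Then
\begin{align*}
\Omega_r=\{(x,t):\ell(t)+h(x)<0\}.
\end{align*}
The function $h$ is smooth away from $0$ and positively homogeneous of degree two, so it is $C^{1,1}$. The same argument describes $\Omega_r$ in the chart $\Ab'$.

The map $\delta_s$ is a linear contraction of $\Ab$ when $s\ge0$, and of $\Ab'$ when $s\le0$. So $\delta_s\mathcal{D}_r$ lies within distance $O(r)$ of $\delta_sz\in S^-$, uniformly in $s$. Since $K_2$ preserves the metric and $S^-$, all of $\Omega_r$ lies within distance $O(r)$ of $S^-$. For small $r$, its closure therefore lies in an affine chart and in $\Ab\cup\Ab'$. Then $\Omega_r$ is proper and has $C^{1,1}$ boundary.
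\end{proof}

\section{Balls and connected components}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
The unit ball has non-compact automorphism group. For the converse, note that $V$ is the space of Hermitian matrices over $\Kb$, and the point $[z]$ corresponds to the ray through $zz^*$. So Theorem~\ref{thm:main} gives a Hermitian form $\varphi$ on $\Kb^{n+1}$ with $\Omega=\{\varphi<0\}$.

Since $\Omega$ is non-empty and not dense, $\varphi$ is indefinite. Hence $\overline{\Omega}=\{\varphi\le0\}$. The photons are the projective $\Kb$-lines, so by Lemma~\ref{lem:photon} the form $\varphi$ is not negative semidefinite on any two-dimensional subspace. Thus $\varphi$ is non-degenerate with exactly one negative direction, and $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
A compact Lie group has finitely many components, so assume that $\Aut(\Omega)$ is non-compact. By Theorem~\ref{thm:main}, $\Omega$ is a semialgebraic subset of $\Pb(V)$. The group $G$ is the identity component of a real algebraic group, and its action on $\Pb(V)$ is semialgebraic. By the Tarski--Seidenberg theorem $\Aut(\Omega)$ is a semialgebraic set, so it has finitely many components~\cite[Chapter 2]{BCR1998}.
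\end{proof}

\appendix

\section{Facts about semisimple Lie groups}

We use the notation of Section~\ref{sec:prelim}. The following statements are standard; see~\cite[Chapters VI and VII]{K2002}, \cite[Chapters IX and X]{H2001}, and the tables in~\cite{Bou}.

\begin{theorem}\label{thm:facts}\
\begin{enumerate}
\item $G$ is the union of the sets $N^-wB$. If $w=s_{\alpha_1}\cdots s_{\alpha_r}$ is a reduced word, then $BwB=Bs_{\alpha_1}B\cdots Bs_{\alpha_r}B$. Each $Bs_\alpha B$ is dense in $B_\alpha$. Consequently the closure of $Nwo=Bwo$ contains $B_{\alpha_r}o$.
\item The unipotent radical of a minimal parabolic subgroup of a real reductive group has exactly one fixed point in each flag manifold of that group.
\item If $G$ is simple, then the vectors of $\gL$ that commute with $\gL_{-\alpha}$ for all $\alpha\in\Delta$ form the root space $\gL_{-\beta}$. The same holds with all signs reversed. In particular, for each positive root $\gamma\ne\beta$ there is a simple root $\alpha$ such that $\gamma+\alpha$ is a root.
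\item Let $\Sigma$ be irreducible of rank at least two. In type $A_n$, the set $\Theta_\beta$ consists of the two end nodes. In every other type it is a single root. This root is shorter than $\beta$ exactly in types $C_n$ (including $B_2=C_2$) and $BC_n$, where it is $e_1-e_2$.
\item If $G$ is simple and $d=\dim\gL_\beta$, then $\gL_\beta$ and $\gL_{-\beta}$ generate a subalgebra isomorphic to $\mathfrak{so}(d+1,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cartan--Helgason, {\cite[Chapter V, Theorem 4.1]{H1984}}]\label{thm:CH}
Let $\chi\in\aL^*$, and suppose that $\chi(\gamma^\vee)$ is a non-negative even integer for every positive root $\gamma$. Then $G$ has an absolutely irreducible real representation that has highest restricted weight $\chi$ and a non-zero $K$-fixed vector. Its highest restricted weight space is a line on which $M$ acts trivially.
\end{theorem}

\begin{theorem}[Borel--Weil, {\cite[Chapter 4]{A1995}}]\label{thm:BW}
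Let $G_\Cb$ be a simply connected complex semisimple group, and let $P_\Cb$ be a parabolic subgroup. For every effective divisor $D$ on $G_\Cb/P_\Cb$, there are an irreducible representation $U$, a vector $v\in U$ spanning a $P_\Cb$-invariant line, and a linear form $\varphi$ on $U$ such that $D$ is the divisor of $g\mapsto\varphi(gv)$. The character of $P_\Cb$ on $v$ is determined by the line bundle of $D$.
\end{theorem}

\end{document}
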